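\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vlambda}{{\vec{\lambda}}}
\newcommand{\vmu}{{\vec{\mu}}}
\newcommand{\vgamma}{{\vec{\gamma}}}
\newcommand{\vdelta}{{\vec{\delta}}}
\newcommand{\veta}{{\vec{\eta}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Htop}{H_{\mathrm{top}}}
\newcommand{\braket}[1]{\langle #1 \rangle}
\newcommand{\grow}{\rightsquigarrow}

\begin{document}

\title{Basis Webs for $\SL_n$ via Opposite Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

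\begin{abstract}
Fontaine constructed a basis of webs for the invariants in a tensor product of
minuscule representations of $\SL_n$, and showed that it is upper unitriangular
with respect to the Satake basis. We give a short proof of this theorem. A vertex
that splits a strand carries Bia\l ynicki-Birula cells to cells, both the
attracting ones and the repelling ones, and a vertex that merges two strands is its
adjoint. The leading Satake term of a web can therefore be followed one vertex at a
time.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
\cite{Fontaine}. Let $\vlambda=(\lambda_1,\dots,\lambda_k)$ be a sequence of
fundamental weights of $\SL_n$, and put
$V_\vlambda=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k}$. A \emph{web} is a
planar directed trivalent graph with a fundamental weight on each edge. Reading its
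vertices as intertwiners, a web $w$ with boundary $\vlambda$ evaluates to a vector
$\Psi(w)\in\Hom_{\SL_n}(\C,V_\vlambda)$. The theorem compares a basis of such
vectors with a basis that comes from geometry.

Bases of webs are given by crossingless matchings for $n=2$, and were found by
Kuperberg \cite{Kuperberg} for $n=3$, by Westbury \cite{Westbury} when each
$\lambda_i$ is $\omega_1$ or $\omega_{n-1}$, and by Fontaine \cite{Fontaine} in
general. Elias \cite{Elias}, Russell and Tymoczko \cite{RT}, and Bo et al.\
\cite{Bo} have since given algebraic and combinatorial proofs that these or closely
related webs are bases. The comparison with geometry is a further statement. It is
due to Fontaine, Kamnitzer and Kuperberg \cite{FKK} for $n=3$ and to \cite{Fontaine}
for all $n$; Hagemeyer \cite{Hagemeyer} refined it for $n=4$.

To state it, let $\Gr=\PGL_n(\cK)/\PGL_n(\cO)$, where $\cO=\C[[t]]$ and
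$\cK=\C((t))$. A weight $\nu$ of $\SL_n$ gives an element $t^\nu$ of $\PGL_n(\cK)$
and a point of $\Gr$ with the same name. The \emph{distance} $\dist$ on $\Gr$ is the
$\PGL_n(\cK)$-invariant function with $\dist(t^0,t^\nu)=\nu$ for dominant $\nu$. The
\emph{twisted product}
\[
\Gr_\vlambda=\{(L_0,\dots,L_k)\in\Gr^{k+1}\mid L_0=t^0,\ \dist(L_{i-1},L_i)=\lambda_i\}
\]
is an iterated Grassmannian bundle, so it is smooth and projective. The
\emph{Satake fibre} $F(\vlambda)\subset\Gr_\vlambda$ is the locus $L_k=t^0$.

A \emph{path} of type $\vlambda$ is a sequence of weights
$\vgamma=(\gamma_0,\dots,\gamma_k)$ with $\gamma_0=0$ and
$\gamma_i-\gamma_{i-1}\in W\lambda_i$, where $W$ is the Weyl group. We write
$\vgamma\le\vdelta$ if $\gamma_i\le\delta_i$ in the dominance order for every $i$.
The \emph{minuscule Littelmann paths} are those that stay dominant and end at $0$;
they form a set $P_\vlambda$. Put $|\vlambda|=\sum_i\lambda_i$, and let $\rho$ be
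half the sum of the positive coroots.

\begin{theorem}[{\cite[Theorem 1.2 and \S4.1]{FKK}; see also \cite{Haines}}]
\label{thm:satake}
The variety $F(\vlambda)$ has pure dimension $\braket{|\vlambda|,\rho}$. Its
irreducible components are the sets
\[
Z_\vmu=\overline{\{L\in F(\vlambda)\mid \dist(L_0,L_i)=\mu_i\text{ for all }i\}},
\qquad\vmu\in P_\vlambda .
\]
The geometric Satake correspondence identifies $\Hom_{\SL_n}(\C,V_\vlambda)$ with
$\Htop(F(\vlambda))$.
\end{theorem}

The classes $[Z_\vmu]$ form the \emph{Satake basis}. We prove the following.

\begin{theorem}[Fontaine]\label{thm:main}
For each $\vmu\in P_\vlambda$ there is a web $w_\vmu$ with boundary $\vlambda$ such
that
\begin{equation}\label{eq:main}
\Psi(w_\vmu)\in[Z_\vmu]+\operatorname{span}\{[Z_\vgamma]\mid\vgamma\in P_\vlambda,\ \vgamma<\vmu\}.
\end{equation}
Hence the vectors $\Psi(w_\vmu)$ are a basis of $\Hom_{\SL_n}(\C,V_\vlambda)$, upper
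unitriangular with respect to the Satake basis. One may take for $w_\vmu$ the
triangular diagram $T_\vmu$ of \cite{Fontaine}.
\end{theorem}

The original proof shows that geodesics in the dual diskoid of $T_\vmu$ satisfy
three coherence conditions, extends configurations from the boundary of the diskoid
inside the affine building, and appeals to \cite{FKK} for the reducedness of the
resulting scheme. We need none of these steps. We work instead in the homology of
the smooth variety $\Gr_\vlambda$, which has two bases indexed by paths, given by
attracting and by repelling cells. The Satake basis is part of the first. Splitting
a strand sends cells of either kind to cells of the same kind
(Lemma~\ref{lem:split}). The attracting case controls splits, and by adjointness the
repelling case controls merges. The only multiplicity we compute is that of two
opposite cells at their common fixed point.

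Several ingredients are borrowed. Following a leading term through a growth
algorithm is the method of Khovanov and Kuperberg \cite{KK}, also used in
\cite{Westbury,GPPSS}. Section~\ref{sec:grow} is Fontaine's construction, rewritten
in terms of words. The cells are those of \cite{NP,GL}, and Lemma~\ref{lem:comp} is
essentially known from that work. Their classes form the Mirkovi\'c--Vilonen basis of
$V_\vlambda$ \cite{GS}. Baumann, Gaussent and Littelmann \cite{BGL} used fusion on
the Beilinson--Drinfeld Grassmannian to show that this basis is unitriangular to the
basis of pure tensors; we do not need that comparison. Our contribution is the
argument of Lemma~\ref{lem:split} and Proposition~\ref{prop:lead}.

\section{Webs and cells in the twisted product}

\subsection{Splits and Merges}

Weights are elements of $\Z^n/\Z(1,\dots,1)$. We index the $\omega_a$ by $a\in\Z/n$,
with $\omega_0=0$. A \emph{step} is a weight represented by a vector of zeros and
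ones. It lies in $W\omega_a$, where $a$ is its coordinate sum modulo $n$. In this
orbit the dominant step $\omega_a$ is the largest, and the antidominant step
$-\omega_{-a}$ is the smallest. We often give a path by its word of steps. We allow
$\omega_0$ as an entry of $\vlambda$, since it changes neither $V_\vlambda$ nor
$\Gr_\vlambda$. Zero steps may thus be inserted or deleted at will, and edges
labelled $\omega_0$ are erased.

Webs are built from the bottom up, with the boundary on top, read from left to right.
Let $\vlambda'$ be obtained from $\vlambda$ by replacing $\lambda_i=\omega_{a+b}$
with the pair $\omega_a,\omega_b$. A \emph{split} is the web from $\vlambda$ to
$\vlambda'$ with one vertex, and a \emph{merge} is the one from $\vlambda'$ to
$\vlambda$. With all edges directed upwards and the other strands omitted, they are
\[
\begin{tikzpicture}[scale=0.55,baseline=-0.5ex]
\draw (0,-1) node[below] {$\omega_{a+b}$} -- (0,0) -- (-0.9,1) node[above] {$\omega_a$};
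\draw (0,0) -- (0.9,1) node[above] {$\omega_b$};
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[scale=0.55,baseline=-0.5ex]
\draw (0,1) node[above] {$\omega_{a+b}$} -- (0,0) -- (-0.9,-1) node[below] {$\omega_a$};
\draw (0,0) -- (0.9,-1) node[below] {$\omega_b$};
\end{tikzpicture}.
\]
When $a+b=0$ these are a cup and a cap.

Write points of $\Gr_{\vlambda'}$ as $(L_0,\dots,L_{i-1},M,L_i,\dots,L_k)$, and let
$Y$ be the closed subvariety where $\dist(L_{i-1},L_i)=\omega_{a+b}$. Forgetting $M$
and including $Y$ give maps
\[
\Gr_\vlambda\xleftarrow{\ p\ }Y\xrightarrow{\ \iota\ }\Gr_{\vlambda'} .
\]
The map $p$ is a Grassmannian bundle. Indeed, take $0\le a,b<n$ and view points of
$\Gr$ as lattices up to scaling. If $a+b\le n$, then choosing $M$ means choosing an
$a$-dimensional subspace of an $(a+b)$-dimensional quotient of lattices, so the
fibres have dimension $ab$. If $a+b>n$, the same holds with $n-a,n-b$ in place of
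$a,b$. As $\braket{\omega_a,\rho}=a(n-a)/2$, in both cases
\begin{equation}\label{eq:fibre}
\text{the fibres of $p$ have dimension }\braket{|\vlambda'|-|\vlambda|,\rho}.
\end{equation}

Homology is taken with complex coefficients, and pullbacks are defined by Poincar\'e
duality. Put
\[
s=\iota_*p^*:H_*(\Gr_\vlambda)\to H_*(\Gr_{\vlambda'}),\qquad
m=p_*\iota^*:H_*(\Gr_{\vlambda'})\to H_*(\Gr_\vlambda).
\]
By the projection formula these are adjoint for the intersection pairing:
\begin{equation}\label{eq:adjoint}
m(v')\cdot v=v'\cdot s(v).
\end{equation}

As in \cite{Fontaine}, $\Psi$ is the functor of \cite{FKK}, so a single vertex
evaluates to the fundamental class of its variety of triangles. (Another
normalization of the vertices would rescale each web vector.) We use the following
description of it.

\begin{theorem}[{\cite[Theorem 4.5 and \S4.4]{FKK}}]\label{thm:conv}
The geometric Satake correspondence identifies
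$\Hom_{\SL_n}(V_\vlambda,V_{\vlambda'})$ with
$\Htop(\Gr_\vlambda\times_\Gr\Gr_{\vlambda'})$, the fibre product being over the last
points. Composition becomes convolution, and $\Psi$ sends a split or a merge to the
fundamental class $[Y]$.\footnote{If only cups, caps and splits are taken as
generators, then a merge is a split of the left strand followed by a cap. The cap
equates the new point with $L_i$, which moves freely in the Grassmannian
$\dist(M,L_i)=\omega_b$. So this convolution is transverse, and it gives $[Y]$.}
\end{theorem}

For a web $w$ with boundary $\vlambda$, let $\psi(w)\in H_*(\Gr_\vlambda)$ be the
pushforward of $\Psi(w)\in\Htop(F(\vlambda))$. Convolution commutes with enlarging
supports \cite[\S2.7]{CG}. Therefore \emph{stacking a split or a merge on top of $w$
applies $s$ or $m$ to $\psi(w)$}. For the empty web, $\psi$ is the class of a point.

\subsection{Attracting and Repelling Cells}

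Let $N^+$ and $N^-$ be the upper and lower unitriangular subgroups of $\PGL_n$, and
put $S^\pm_\nu=N^\pm(\cK)t^\nu$. We recall some standard facts \cite[\S3]{MV}. Let
$z\in\C^\times$ act on $\Gr$ through a regular dominant cocharacter. The fixed points
are the $t^\nu$, and $S^+_\nu$ and $S^-_\nu$ consist of the points that flow to
$t^\nu$ as $z\to0$ and as $z\to\infty$. The closure of $S^+_\nu$ is
$\bigcup_{\eta\le\nu}S^+_\eta$, and that of $S^-_\nu$ is
$\bigcup_{\eta\ge\nu}S^-_\eta$. For $\sigma\in W\omega_a$, the set $S^\pm_\sigma$
meets the Grassmannian $\dist(t^0,\cdot)=\omega_a$ in the Schubert cell
$N^\pm(\C)t^\sigma$, which has dimension $\braket{\omega_a\pm\sigma,\rho}$.

It follows that the fixed points of $\Gr_\vlambda$ are the points
$t^\vgamma=(t^{\gamma_0},\dots,t^{\gamma_k})$, one for each path $\vgamma$ of type
$\vlambda$, and that its Bia\l ynicki-Birula cells are
\[
C^\pm_\vgamma=\{L\in\Gr_\vlambda\mid L_i\in S^\pm_{\gamma_i}\text{ for all }i\}.
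\]
Let $Z^\pm_\vgamma$ be the closure of $C^\pm_\vgamma$. The closure relations give
\begin{equation}\label{eq:closure}
t^\veta\in Z^+_\vgamma\ \Longrightarrow\ \veta\le\vgamma,\qquad
t^\veta\in Z^-_\vgamma\ \Longrightarrow\ \veta\ge\vgamma .
\end{equation}
A point of $C^\pm_\vgamma$ can be chosen one entry at a time. If
$L_{i-1}=g\,t^{\gamma_{i-1}}$ with $g\in N^\pm(\cK)$, then $L_i$ ranges over the
translated Schubert cell
\begin{equation}\label{eq:next}
g\,t^{\gamma_{i-1}}N^\pm(\C)\,t^{\gamma_i-\gamma_{i-1}} .
\end{equation}
Adding up dimensions, we find
\begin{equation}\label{eq:dim}
\dim Z^\pm_\vgamma=\braket{|\vlambda|\pm\gamma_k,\rho},
\end{equation}
which depends on $\vgamma$ only through its endpoint.

\begin{lemma}\label{lem:pair}
The classes $[Z^+_\vgamma]$ form a basis of $H_*(\Gr_\vlambda)$. The intersection
number $[Z^+_\vgamma]\cdot[Z^-_\vdelta]$ is $1$ if $\vdelta=\vgamma$, and is $0$
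unless $\vdelta\le\vgamma$.
\end{lemma}

\begin{proof}
By \cite{BB}, the $C^+_\vgamma$ form an affine paving, which gives the basis. Also by
\cite{BB}, the tangent spaces of $C^+_\vgamma$ and $C^-_\vgamma$ at $t^\vgamma$ are
the positive and negative weight parts of the tangent space of $\Gr_\vlambda$, so the
two cells meet transversally there. Now any point of $Z^+_\vgamma\cap Z^-_\vdelta$
flows, in both directions, to fixed points $t^\veta$ of this intersection, and
$\vdelta\le\veta\le\vgamma$ by \eqref{eq:closure}. So the intersection is empty
unless $\vdelta\le\vgamma$. If $\vdelta=\vgamma$, it is the single point $t^\vgamma$,
because the two limits of a point that is not fixed are distinct.
\end{proof}

\begin{lemma}\label{lem:comp}
If $\vmu\in P_\vlambda$, then $Z_\vmu=Z^+_\vmu$.
\end{lemma}

\begin{proof}
For dominant $\nu$ we have $t^\nu N^+(\C)t^{-\nu}\subset N^+(\cO)$. By
\eqref{eq:next} and induction on $i$, every $L\in C^+_\vmu$ therefore has
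$L_i\in N^+(\cO)t^{\mu_i}$, and so $\dist(L_0,L_i)=\mu_i$. Thus
$Z^+_\vmu\subset Z_\vmu$. Both are irreducible of dimension
$\braket{|\vlambda|,\rho}$.
\end{proof}

Let $\vlambda'$ be as above. A path of type $\vlambda'$ \emph{refines} a path
$\vgamma$ of type $\vlambda$ if it is obtained by inserting a new weight between
$\gamma_{i-1}$ and $\gamma_i$. The next lemma is the key point.

\begin{lemma}\label{lem:split}
Every path $\vgamma$ of type $\vlambda$ has a largest refinement $\vgamma^+$ and a
smallest refinement $\vgamma^-$, and
\[
s[Z^+_\vgamma]=[Z^+_{\vgamma^+}],\qquad s[Z^-_\vgamma]=[Z^-_{\vgamma^-}].
\]
\end{lemma}

\begin{proof}
The class $s[Z^\pm_\vgamma]$ is that of the irreducible variety
$X=p^{-1}(Z^\pm_\vgamma)\subset\Gr_{\vlambda'}$. Its dense subset
$p^{-1}(C^\pm_\vgamma)$ is covered by the cells $C^\pm_\vdelta$ with $\vdelta$
refining $\vgamma$, so $X\subset Z^\pm_\vdelta$ for one such $\vdelta$. By
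\eqref{eq:fibre} and \eqref{eq:dim} both have dimension
$\braket{|\vlambda'|\pm\gamma_k,\rho}$, so $X=Z^\pm_\vdelta$. Finally, $X$ contains
$t^\veta$ for every refinement $\veta$ of $\vgamma$. By \eqref{eq:closure}, $\vdelta$
is then the largest refinement for the sign $+$ and the smallest for the sign $-$.
\end{proof}

\subsection{Leading Paths}

We say that $v\in H_*(\Gr_\vlambda)$ has \emph{leading path} $\vmu$ if
\begin{equation}\label{eq:leadplus}
v\in[Z^+_\vmu]+\operatorname{span}\{[Z^+_\vgamma]\mid\vgamma<\vmu\}.
\end{equation}
Here the paths need not be dominant. By Lemma~\ref{lem:pair}, an equivalent condition
is
\begin{equation}\label{eq:leadminus}
v\cdot[Z^-_\vmu]=1,\qquad v\cdot[Z^-_\vgamma]=0\ \text{ unless }\vgamma\le\vmu .
\end{equation}
To see that \eqref{eq:leadminus} implies \eqref{eq:leadplus}, note that if $\vgamma$
is maximal among the paths occurring in the expansion of $v$, then its coefficient is
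$v\cdot[Z^-_\vgamma]$.

Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are steps. Call $(\alpha,\beta)$ a
\emph{peak} if $\alpha$ or $-\beta$ is dominant, and a \emph{valley} if $-\alpha$ or
$\beta$ is dominant. We allow two moves inside a word of steps:
\[
\text{(S)}\quad\alpha+\beta\grow(\alpha,\beta)\ \text{ for a peak},\qquad\qquad
\text{(M)}\quad(\alpha,\beta)\grow\alpha+\beta\ \text{ for a valley}.
\]
Given a sequence of moves from the empty word to a path $\vmu$, stack up a split for
each (S) and a merge for each (M). The result is a web whose boundary is the type of
$\vmu$. We say that this web is \emph{grown to} $\vmu$.

\begin{proposition}\label{prop:lead}
If $w$ is grown to $\vmu$, then $\psi(w)$ has leading path $\vmu$.
\end{proposition}

\begin{proof}
This holds for the empty web, so it suffices to check one move. Let $\vmu'$ refine
$\vmu$, with the $i$-th step replaced by $(\alpha,\beta)$. The new weight of $\vmu'$
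is $\mu_{i-1}+\alpha=\mu_i-\beta$.

\emph{Move} (S). Let $(\alpha,\beta)$ be a peak, and let $\vgamma\le\vmu$. The new
weight of $\vgamma^+$ is at most $\gamma_{i-1}+\alpha$ if $\alpha$ is dominant, and at
most $\gamma_i-\beta$ if $-\beta$ is dominant. In either case $\vgamma^+\le\vmu'$.
Hence $\vmu^+=\vmu'$, and $\vgamma^+<\vmu'$ when $\vgamma<\vmu$. By
Lemma~\ref{lem:split} and \eqref{eq:leadplus}, $s$ takes a class with leading path
$\vmu$ to one with leading path $\vmu'$.

\emph{Move} (M). Let $(\alpha,\beta)$ be a valley. The new weight of any refinement
of $\vmu$ is at least $\mu_{i-1}+\alpha=\mu_i-\beta$, so $\vmu^-=\vmu'$. Let $v'$ have
leading path $\vmu'$. By \eqref{eq:adjoint} and Lemma~\ref{lem:split},
\[
m(v')\cdot[Z^-_\vgamma]=v'\cdot[Z^-_{\vgamma^-}].
\]
This is $1$ for $\vgamma=\vmu$. If it is nonzero, then $\vgamma^-\le\vmu'$, and so
$\vgamma\le\vmu$. By \eqref{eq:leadminus}, $m(v')$ has leading path $\vmu$.
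\end{proof}

\begin{corollary}\label{cor:tri}
Any web $w_\vmu$ grown to a path $\vmu\in P_\vlambda$ satisfies \eqref{eq:main}.
\end{corollary}

\begin{proof}
Write $\Psi(w_\vmu)=\sum_{\vgamma\in P_\vlambda}c_\vgamma[Z_\vgamma]$. Then
$\psi(w_\vmu)=\sum c_\vgamma[Z^+_\vgamma]$ by Lemma~\ref{lem:comp}. The
$[Z^+_\vgamma]$ are linearly independent, so Proposition~\ref{prop:lead} gives
$c_\vmu=1$, and $c_\vgamma=0$ unless $\vgamma\le\vmu$.
\end{proof}

\section{Growing Webs}\label{sec:grow}

It remains to reach every $\vmu\in P_\vlambda$ by moves. We first treat one step and
then a whole path. In this section a \emph{letter} is a step $\pm\omega_j$ with
$0<j<n$.

\subsection{A single step}

The weight $(c_1,\dots,c_n)$ equals $\sum_{j=1}^{n-1}(c_j-c_{j+1})\omega_j$. It is
therefore a step exactly when its nonzero coefficients on the $\omega_j$ are $\pm1$
and alternate in sign. For a step $\sigma$, let $l_1<\dots<l_e$ be the indices with
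coefficient $-1$, and $r_1<\dots<r_f$ those with coefficient $+1$. Put
\[
u(\sigma)=(-\omega_{l_e},\dots,-\omega_{l_1},\omega_{r_1},\dots,\omega_{r_f}).
\]

\begin{lemma}\label{lem:step}
Moves of type \textup{(M)} turn the word $u(\sigma)$ into the single step $\sigma$.
\end{lemma}

\begin{proof}
Insert a zero step between the negative and the positive letters, and let it absorb
the letters in increasing order of index. At each stage it is an alternating sum
$\tau$, hence a step. The next letter is adjacent to it and forms a valley
$(-\omega_l,\tau)$ or $(\tau,\omega_r)$.
\end{proof}

\subsection{Webs from Littelmann Paths}

\begin{proposition}\label{prop:exist}
For every $\vmu\in P_\vlambda$ there is a web grown to $\vmu$.
\end{proposition}

\begin{proof}
Call a word of letters \emph{balanced} if its partial sums are dominant and its total
is $0$. Replace each step $\sigma$ of $\vmu$ by $u(\sigma)$. Within
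$u(\mu_i-\mu_{i-1})$ each index occurs at most once, so every coefficient of a
partial sum there is a coefficient of $\mu_{i-1}$ or of $\mu_i$. The resulting word
is thus balanced. By Lemma~\ref{lem:step}, it suffices to reach every balanced word
from the empty one.

A nonempty balanced word starts with a positive letter and ends with a negative one,
so it contains adjacent letters $(\omega_a,-\omega_b)$. If $a=b$, delete them; they
are restored by the cup $0\grow(\omega_a,-\omega_a)$. If $a\ne b$, interchange them;
they are restored by the moves (M) and (S) in
\[
(-\omega_b,\omega_a)\grow\omega_a-\omega_b\grow(\omega_a,-\omega_b),
\]
which draw an H. In both cases the new word is balanced. For the interchange, this is
because each coefficient of the one new partial sum agrees with that of a
neighbouring partial sum. In both cases there are also fewer pairs consisting of a
positive letter and a later negative letter, so we finish by induction.
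\end{proof}

Corollary~\ref{cor:tri} and Proposition~\ref{prop:exist} give webs satisfying
\eqref{eq:main}, and a unitriangular matrix is invertible. This proves
Theorem~\ref{thm:main}, apart from its last sentence, which we check next.

\section{Comparison with Earlier Constructions}

\subsection{Triangular diagrams}

We recall the definition of $T_\vmu$ from \cite[\S3]{Fontaine}, describing each edge
by the step that crosses it from left to right.

Each step $\sigma$ of $\vmu$ is given a triangle $T_\sigma$. It contains a vertical
spine with legs $l_1,\dots,l_e$ on the left and $r_1,\dots,r_f$ on the right, attached
from the bottom in increasing order of index. This is the web of
Lemma~\ref{lem:step}. Fontaine also allows the decreasing order. That amounts to
reversing both halves of $u(\sigma)$ and absorbing letters in decreasing order, and
the proofs in Section~\ref{sec:grow} apply unchanged.

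The triangles are set side by side, and the diamonds beneath them are filled in from
the top down. Where a right leg $a$ meets a left leg $b$, the two are joined in a cup
if $a=b$, and pass each other through an H if $a\ne b$. These are the two operations
on $(\omega_a,-\omega_b)$ in the proof of Proposition~\ref{prop:exist}, so the word
along the lower edge of the picture stays balanced. Once all diamonds are filled, its
negative letters precede its positive ones, so it is empty. Read from the bottom up,
$T_\vmu$ is therefore grown to $\vmu$. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{An example for $\SL_4$}

Corollary~\ref{cor:tri} also applies to webs that are not triangular diagrams. For
$\vmu=(0,\omega_1,\omega_1+\omega_3,\omega_2+\omega_3,\omega_2,0)$, the diagram
$T_\vmu$ has five vertices, and \cite[\S6]{Fontaine} displays a second web with only
three. The second web is grown from the cup $(\omega_2,-\omega_2)$ by the moves
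\begin{align*}
(\omega_2,-\omega_2)&\grow(\omega_1,\ \omega_2-\omega_1,\ -\omega_2)\\
&\grow(\omega_1,\ \omega_3,\ \omega_2-\omega_1-\omega_3,\ -\omega_2)\\
&\grow(\omega_1,\ \omega_3,\ \omega_2-\omega_1,\ -\omega_3,\ -\omega_2).
\end{align*}
All of these are of type (S), so by Lemma~\ref{lem:split} its web vector is exactly
$[Z_\vmu]$.

\begin{thebibliography}{99}

\bibitem{BGL} P.~Baumann, S.~Gaussent and P.~Littelmann, \emph{Bases of tensor
products and geometric Satake correspondence}, arXiv:2009.00042.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic
groups}, Ann. of Math. \textbf{98} (1973), 480--497; \emph{Some properties of the
decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad.
Polon. Sci. \textbf{24} (1976), 667--674.

\bibitem{Bo} M.~Bo, M.~Burns, J.~Chen, B.~Marsho, J.~Martin, J.~Mawn, B.~Mohren,
H.~M. Russell, C.~Sales and L.~Wong, \emph{Leading term strandings for webs},
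arXiv:2608.27425.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem{Elias} B.~Elias, \emph{Light ladders and clasp conjectures},
arXiv:1510.06840.

\bibitem{Fontaine} B.~Fontaine, \emph{Generating basis webs for $\SL_n$}, Adv. Math.
\textbf{229} (2012), 2792--2817, arXiv:1108.4616.

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings, spiders,
and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912,
arXiv:1103.3519.

\bibitem{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker and J.~P. Swanson,
\emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

\bibitem{GL} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and
MV cycles}, Duke Math. J. \textbf{127} (2005), 35--88.

\bibitem{GS} A.~Goncharov and L.~Shen, \emph{Geometry of canonical bases and mirror
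symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem{Hagemeyer} C.~Hagemeyer, \emph{Spiders and generalized confluence},
arXiv:1809.10338.

\bibitem{Haines} T.~J. Haines, \emph{Equidimensionality of convolution morphisms and
applications to saturation problems}, Adv. Math. \textbf{207} (2006), 297--327.

\bibitem{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are
not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem{Kuperberg} G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math.
Phys. \textbf{180} (1996), 109--151.

\bibitem{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and
representations of algebraic groups over commutative rings}, Ann. of Math.
\textbf{166} (2007), 95--143.

\bibitem{NP} B.~C. Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et
formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. \textbf{10}
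(2001), 515--547.

\bibitem{RT} H.~M. Russell and J.~Tymoczko, \emph{Stranding $\mathfrak{sl}_n$ webs},
arXiv:2510.12035.

\bibitem{Westbury} B.~W. Westbury, \emph{Web bases for the general linear groups},
J. Algebraic Combin. \textbf{35} (2012), 93--107.

\end{thebibliography}

\end{document}
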